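\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\vol{{\rm vol}}
\def\pr{{\rm pr}}
\def\C{{\bf C}}
\def\cT{{\mathcal T}}
\def\cJ{{\mathcal J}}
\def\cS{{\mathcal S}}

\begin{document}

\title{\bf Positivity of Thom polynomials\\ via a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Pragacz--Weber theorem that Thom polynomials
of stable singularities are nonzero and Schur positive, by writing them as
sums of characters of the unitary group weighted by the eigenvalues of an
explicit positive semidefinite operator.
\end{abstract}

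\section{Introduction}

A {\it Thom polynomial} expresses through Chern classes the class of the
locus where a general holomorphic map has singularities of a given type.
Pragacz and Weber \cite{PW1} proved that if the type is stable under
suspension, then this polynomial is nonzero and its {\it Schur function
expansion} has nonnegative coefficients.

Here we deduce their theorem from the fact that a positive semidefinite
operator has nonnegative eigenvalues. Let $\Sigma$ be a class of
singularities of codimension $c$ in a jet space $\cJ$. The normal space at
a smooth point of $\Sigma$ determines a line in $\Lambda^c\cJ$. Let $H$ be
the Gaussian integral over $\Sigma$ of the orthogonal projections onto
these lines. Then the Thom polynomial, with the Chern classes of the source
set to zero, is
$$
\sum_{h\ \text{eigenvalue of}\ H} h\cdot
\bigl(\text{character of the unitary group of the target on }\ker(H-h)\bigr).
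$$
These characters are sums of Schur functions, and both assertions follow.

The proof in \cite{PW1} rests on two theorems of Fulton and Lazarsfeld
\cite{FL} about ample bundles, and through them on the hard Lefschetz
theorem. The simplest later proofs known to us use globally generated
bundles on Grassmannians; see Pragacz and Weber \cite{PW2}, Kolokolnikova
\cite{Ko} and the survey \cite{P}. There one represents the Thom polynomial
by an effective cycle, and applies the Giambelli formula, the duality of
Schubert classes and a general position theorem such as Kleiman's.
Nonvanishing takes an additional argument. The proof below uses no
ampleness, no Schubert calculus and no general position. Beyond linear
algebra, it needs two textbook facts: one can integrate over analytic sets,
and Schur functions are the irreducible polynomial characters of $U(n)$.

Several ideas are borrowed. Suspending and then making the source bundle
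trivial is the reduction of \cite{PW1}. The expression of an equivariant
class as the integral of a Thom form is due to Vergne \cite{V} (see also
\cite{Ro} and \cite[Sect.~2]{BS}), and Gaussian Thom forms are due to
Mathai and Quillen \cite{MQ}. Proposition \ref{gauss} is an explicit
version of that expression, which we prove from the definition. The link
between Hermitian squares and Schur positivity goes back to Griffiths
\cite{G} and \cite[App.~A]{FL}; on Grassmannians it appears in Kostant's
invariant forms (cf.\ \cite{Br}). What we have not found in the literature
is the reading of the Gaussian integral as a trace against $H$, and the
resulting proof of the theorem.

Sections \ref{thom} and \ref{schur} recall the setting. The proof is in
Sections \ref{cones} and \ref{main}, and the last section has two examples.

\section{Thom polynomials}\label{thom}

Our definitions are those of \cite{PW1}. Let $\cJ=\cJ(m,n)$ be the vector
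space of $k$-jets of maps $(\C^m,0)\to(\C^n,0)$. A {\it class of
singularities} is a closed analytic subset $\Sigma\subset\cJ$ preserved by
changes of coordinates in the source and in the target. We write $c$ for
its codimension. Components of larger codimension do not contribute to the
fundamental class, so we discard them.

Vector bundles $E$, $F$ of ranks $m$, $n$ on a complex manifold $X$ have
associated bundles
$$
\Sigma(E,F)\ \subset\ \cJ(E,F)=\Bigl(\bigoplus_{j=1}^k{\rm Sym}^jE^*\Bigr)\otimes F
$$
with fibers $\Sigma\subset\cJ$. The Poincar\'e dual of $[\Sigma(E,F)]$ in
$H^{2c}(\cJ(E,F))=H^{2c}(X)$ is a universal polynomial $\cT^\Sigma(E,F)$ in
the Chern classes of $E$ and $F$. This is the Thom polynomial of $\Sigma$.

Embed $\cJ(m,n)$ in $\cJ(m+1,n+1)$ by $f\mapsto f\times{\rm id}_{\C}$.
The class $\Sigma$ is {\it stable} if there are classes
$\Sigma_r\subset\cJ(m+r,n+r)$, $r\ge0$, with $\Sigma_0=\Sigma$ and
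\begin{equation}\label{stable}
\Sigma_{r+1}\cap\cJ(m+r,n+r)=\Sigma_r,\qquad
\cT^{\Sigma_{r+1}}(E\oplus{\bf 1},F\oplus{\bf 1})=\cT^{\Sigma_r}(E,F),
\end{equation}
where ${\bf 1}$ is the trivial line bundle. All the $\Sigma_r$ then have
codimension $c$.\footnote{Compare degrees in (\ref{stable}). For
$\Sigma\neq\emptyset$ the polynomials are nonzero by the first part of the
proof of Theorem \ref{pos}, which does not use stability.}

\section{Schur functions and characters}\label{schur}

For a partition $I=(i_1\le\dots\le i_l)$ put
$$
S_I(E^*-F^*)=\det\bigl(c_{i_p+p-q}(F-E)\bigr)_{1\le p,q\le l}\,.
$$
The coefficients to be studied are defined by the Thom--Damon theorem
(\cite{D}, cf.\ \cite[Sect.~3]{PW1}): for a stable class there are unique
integers $\alpha_I$ such that
\begin{equation}\label{alpha}
\cT^{\Sigma_r}(E,F)=\sum_{|I|=c}\alpha_I\,S_I(E^*-F^*)
\qquad\text{for all } r\ge0.
\end{equation}
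In small ranks some of the $S_I$ vanish identically. The others are
linearly independent, so (\ref{alpha}) with $r=0$ is the Schur function
expansion of $\cT^\Sigma$.

For any class $\Sigma$, stable or not, let $P^\Sigma(x_1,\dots,x_n)$ be
$\cT^\Sigma({\bf 1}^m,F)$ written in the Chern roots $x_1,\dots,x_n$ of
$F$. When $E$ is trivial, the determinant above is the classical Schur
polynomial $\cS_{I^\sim}$ in these roots, $I^\sim$ being the conjugate
partition. So for a stable class
\begin{equation}\label{special}
P^{\Sigma_r}=\sum_{|I|=c}\alpha_I\,\cS_{I^\sim}(x_1,\dots,x_{n+r}).
\end{equation}

The {\it character} of a representation of $U(n)$ is the trace of the
diagonal matrix $x={\rm diag}(x_1,\dots,x_n)$. We use the following
classical result (see \cite[Chap.~8]{F}).

\begin{theorem}[Schur]\label{char}
The $U(n)$-module $(\C^n)^{\otimes c}$ is a direct sum of copies of
irreducible modules $V_J$, where $J$ runs over the partitions of $c$ with
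at most $n$ nonzero parts. The character of $V_J$ is
$\cS_J(x_1,\dots,x_n)$, and these characters are linearly independent.
\end{theorem}

\section{Cone classes as Gaussian integrals}\label{cones}

Integrals over an analytic set are taken over its smooth points. By
Lelong's theorem (\cite{L}, \cite[Chap.~0]{GH}), a closed analytic subset
of pure dimension in a complex manifold has finite volume in every compact
set, and integrating compactly supported closed forms over it is the same
as evaluating them on its fundamental class.

Let $\Sigma\subset\cJ$ be any nonempty class. As a representation of the
group $GL_n$ of the target, $\cJ=(\C^n)^{\oplus N}$ for some $N$. We give
it the standard Hermitian metric, with orthonormal basis $e_1,\dots,e_{nN}$
and coordinates $z_1,\dots,z_{nN}$. Extend the notation $x_s$ periodically
by $x_{s+n}=x_s$, so that the matrix $x$ multiplies $e_s$ by $x_s$. For a
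$c$-element subset $A\subset\{1,\dots,nN\}$ put
$$
e_A=\bigwedge_{s\in A}e_s,\qquad x_A=\prod_{s\in A}x_s .
$$
The $e_A$ form an orthonormal basis of $\Lambda^c\cJ$, and $x$ multiplies
$e_A$ by $x_A$.

For a smooth point $z\in\Sigma$, let
$$
\nu(z)=\sum_A\nu_A(z)\,e_A\in\Lambda^c\cJ
$$
be the wedge product of an orthonormal basis of $(T_z\Sigma)^\perp$. It is
a unit vector, defined up to a scalar of modulus one. Finally, consider
the measure
$$
d\mu=e^{-\pi|z|^2}\,d\vol
$$
on $\Sigma$. Since $GL_n$ contains the scalars, $\Sigma$ is a cone, and its
volume in the ball of radius $R$ is a positive constant times
$R^{2\dim\Sigma}$. Hence $0<\mu(\Sigma)<\infty$.

\begin{proposition}\label{gauss}
We have \ $\displaystyle P^\Sigma=\sum_{|A|=c}x_A\int_\Sigma|\nu_A|^2\,d\mu$.
\end{proposition}

\proof
The coefficient of $x_1^{a_1}\cdots x_n^{a_n}$, where $\sum a_j=c$, in a
polynomial is its integral over
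$X={\bf P}^{a_1}\times\dots\times{\bf P}^{a_n}$, with $x_j=c_1(L_j)$ and
$L_j$ the bundle ${\cal O}(1)$ of the $j$th factor. So it suffices to show
that both sides have the same integral over $X$. Choose metrics and unitary
connections on the $L_j$. Put $F=L_1\oplus\dots\oplus L_n$ and
$L_{s+n}=L_s$, so that
$$
Z:=\Sigma({\bf 1}^m,F)\ \subset\ F^{\oplus N}=L_1\oplus\dots\oplus L_{nN}.
$$

We start with the usual Thom form of $L_s$ (cf.\ \cite[\S6]{BT}). In a
local unitary frame, with fiber coordinate $z_s$ and connection form
$\theta_s=-\bar\theta_s$, set
$$
t_s=\pi|z_s|^2,\qquad \xi_s=\frac{i}{2\pi}\,d\theta_s,\qquad
\omega_s=\frac i2\,(dz_s+z_s\theta_s)\wedge(d\bar z_s-\bar z_s\theta_s).
$$
These do not depend on the frame, $\xi_s$ represents $x_s$, and direct
calculation gives $d\omega_s=\xi_s\wedge dt_s$ and $dt_s\wedge\omega_s=0$.
Let $\rho$ be a smooth compactly supported function on ${\bf R}$ with
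$\rho(0)=1$. By the two identities, the form
$\rho(t_s)\xi_s-\rho'(t_s)\omega_s$ is closed. Its integral on a fiber of
$L_s$ is $-\int_0^\infty\rho'(t)\,dt=1$. Thus
$$
\tau=\prod_{s=1}^{nN}\bigl(\rho(t_s)\,\xi_s-\rho'(t_s)\,\omega_s\bigr)
$$
is a closed compactly supported form on $F^{\oplus N}$ with fiber integral
$1$. As $P^\Sigma$ is Poincar\'e dual to $Z$,
$$
\int_XP^\Sigma=\int_{F^{\oplus N}}P^\Sigma\wedge\tau=\int_Z\tau .
$$

Expand $\tau$ as a sum over subsets $A$, choosing $\xi_s$ for $s\in A$ and
$\omega_s$ for $s\notin A$. Near a point $p\in X$ take unitary frames of
$L_1,\dots,L_n$ whose connection forms vanish at $p$. They identify $Z$
locally with $X\times\Sigma$. Over $p$, the $\xi_s$ are forms on $X$, and
the $\omega_s=\frac i2dz_s\wedge d\bar z_s$ are forms on $\Sigma$. Since
$\dim X=c$ and $\dim\Sigma=nN-c$, only the terms with $|A|=c$ survive on
$Z$. For such $A$,
$$
\prod_{s\notin A}\omega_s\,\Big|_{\Sigma}=|\nu_A|^2\,d\vol .
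$$
Indeed, orthonormal bases of $(T_z\Sigma)^\perp$ and $T_z\Sigma$ together
form a unitary matrix, and $\nu_A$ is one of its minors. The left side is
$|\delta|^2d\vol$, where $\delta$ is the complementary minor, and
complementary minors of a unitary matrix have the same
modulus.\footnote{If
$\left(\begin{smallmatrix}M&B\\ *&M'\end{smallmatrix}\right)$ is unitary,
then $|\det M|^2=\det(1-BB^*)=\det(1-B^*B)=|\det M'|^2$.}
Integrating along the fibers of $Z\to X$, we get
$$
\int_XP^\Sigma=\sum_{|A|=c}\Bigl(\int_Xx_A\Bigr)
\int_\Sigma\ \prod_{s\in A}\rho(t_s)\prod_{s\notin A}\bigl(-\rho'(t_s)\bigr)\,
|\nu_A|^2\,d\vol .
$$

Now take $\rho(t)=e^{-t}\varphi(\varepsilon t)$, where $\varphi$ is a
cutoff function equal to $1$ near $0$, and let $\varepsilon\to0$. Both
$\rho$ and $-\rho'$ tend to $e^{-t}$ and are bounded in modulus by a fixed
multiple of it. By dominated convergence, the integral over $\Sigma$ tends
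to $\int_\Sigma|\nu_A|^2d\mu$.
\qed

\section{Main result}\label{main}

\begin{theorem}[Pragacz--Weber]\label{pos}
For every nonempty stable class of singularities $\Sigma$ we have
$\cT^\Sigma\neq0$, all the coefficients $\alpha_I$ in {\rm(\ref{alpha})}
are nonnegative, and $\sum_I\alpha_I>0$.
\end{theorem}

\proof
First let $\Sigma$ be any nonempty class. Define an operator $H$ on
$\Lambda^c\cJ$ by
$$
Hv=\int_\Sigma\langle v,\nu(z)\rangle\,\nu(z)\;d\mu(z).
$$
As an integral of orthogonal projections onto lines, $H$ is Hermitian and
positive semidefinite, with $\tr H=\mu(\Sigma)>0$. Its diagonal entries in
the basis $e_A$ are the numbers $\int_\Sigma|\nu_A|^2d\mu$. So Proposition
\ref{gauss} says that
$$
P^\Sigma(x_1,\dots,x_n)=\tr(Hx).
$$
In particular $P^\Sigma(1,\dots,1)>0$, and therefore $\cT^\Sigma\ne0$.

An element $u\in U(n)$ is an isometry of $\cJ$ preserving $\Sigma$. It
preserves $\mu$ and carries the line of $\nu(z)$ to the line of $\nu(uz)$,
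so it commutes with $H$. Hence each eigenspace $\ker(H-h)$ is a
$U(n)$-module. Denoting its character by $\chi_h$, we obtain
\begin{equation}\label{spec}
P^\Sigma=\sum_h h\,\chi_h,\qquad\text{with all } h\ge0 .
\end{equation}
The module $\Lambda^c\cJ$ embeds in $\cJ^{\otimes c}$, which is a sum of
copies of $(\C^n)^{\otimes c}$. By Theorem \ref{char}, each $\chi_h$ is a
sum of Schur polynomials. Thus $P^\Sigma$ is a nonzero combination of Schur
polynomials with nonnegative coefficients.

If $\Sigma$ is stable, apply this to $\Sigma_r$ with $n+r\ge c$. The
polynomials $\cS_{I^\sim}$ in (\ref{special}) are then linearly
independent, so the $\alpha_I$ are nonnegative and not all zero.
\qed

\begin{remark}\label{formula}\rm
The proof gives a formula for each coefficient. Let $\Sigma$ be stable, and
suspend it until $I^\sim$ has at most $n$ nonzero parts. Let $\pr_J$ be the
orthogonal projection of $\Lambda^c\cJ$ onto the sum of its submodules
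isomorphic to $V_J$. By (\ref{spec}), the coefficient of $\cS_J$ in
$P^\Sigma$ is $\tr(H\,\pr_J)/\dim V_J$. Therefore
$$
\alpha_I=\frac1{\dim V_{I^\sim}}\int_\Sigma
\bigl|\pr_{I^\sim}\,\nu(z)\bigr|^2\,e^{-\pi|z|^2}\,d\vol .
$$
In particular, $\alpha_I>0$ if and only if $\pr_{I^\sim}\nu(z)\ne0$ at some
smooth point $z$ of $\Sigma$.
\end{remark}

\begin{remark}\rm
Theorem \ref{pos} concerns complex singularities, and our argument is
specific to $\C$. The algebro-geometric tools of the earlier proofs are
available also in positive characteristic.
\end{remark}

\section{Examples}

In both examples $k=1$, so that $\cJ={\rm Hom}(\C^m,\C^n)$.

\begin{example}\rm
Let $m=n$ and $\Sigma=\{\det=0\}$, so $c=1$. Here $H$ commutes with
$U(n)\times U(n)$, which acts irreducibly on $\cJ$, so $H$ is a scalar. By
Wirtinger's theorem, the Gaussian volume of a cone is its degree. Thus
$\tr H=n$ and $H=1/n$. The character of $\cJ$ is $n(x_1+\dots+x_n)$, and
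(\ref{spec}) gives the Thom polynomial $S_1$ of the singularity $A_1$. Note
that the eigenvalues of $H$ need not be integers.
\end{example}

\begin{example}\rm
Let $\Sigma=\{z:\dim\ker z\ge a\}$, where $1\le a\le m$ and
$b:=n-m+a\ge1$. At a smooth point $z$, the normal space is
${\rm Hom}(\ker z,({\rm im}\,z)^\perp)$. After acting by $U(n)$, we may
assume that $({\rm im}\,z)^\perp$ is spanned by the first $b$ basis vectors
of $\C^n$. Upper triangular matrices then preserve the normal space, and
$\nu(z)$ is a highest weight vector of weight $(x_1\cdots x_b)^a$. The same
holds for every suspension. By Remark \ref{formula}, exactly one Schur
function occurs in $\cT^\Sigma$, namely $S_{(b,\dots,b)}$ with $a$ parts.
This agrees with the Thom--Porteous formula.
\end{example}

\end{document}
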